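\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\essinf}{\mathop{\mathrm{essinf}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Bernoulli and Kolmogorov Properties of Max--Infinitely Divisible Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a stationary max--infinitely divisible process is isomorphic to a Bernoulli shift if its dependence function satisfies $\sum_t\tau_a(t)/\log(e+1/\tau_a(t))<\infty$ at every level $a$. The test is sharp: every monotone rate which fails it dominates the dependence function of a max--stable process of zero entropy. We also characterize the $K$--property and construct a max--stable process which is $K$ but not Bernoulli.
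\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}
The covariance of a stationary Gaussian sequence decides its place in the ergodic hierarchy. Ergodicity and mixing were characterized by Maruyama~\cite{maruyama}, while the Kolmogorov ($K$) property and the Bernoulli property are both equivalent to absolute continuity of the spectral measure. For max--infinitely divisible (max--i.d.)\ processes, the lower part of the hierarchy was settled by Kabluchko and Schlather~\cite{KS}, extending a result of Stoev~\cite{stoev}. They proved that mixing, and mixing of all orders, are equivalent to the convergence of a dependence function $\tau_a(t)$ to $0$ for all $a$, and that ergodicity and weak mixing are equivalent to Ces\`aro convergence. Later work treats max--stable random fields~\cite{WRS}, criteria in terms of spectral functions~\cite{DK}, and infinitely divisible processes indexed by arbitrary groups~\cite{AR}.

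Less is known about the upper part of the hierarchy. Dombry and Eyi-Minko~\cite{DE} bounded the $\beta$--mixing coefficients of max--i.d.\ fields. A Poisson suspension is Bernoulli if its base is dissipative, and $K$ if its base is remotely infinite~\cite{roy07,roy09}. See also~\cite{kalikow81,grabinsky} for Markov bases and~\cite{FGS} for $\{0,1\}$--valued processes. In terms of the dependence function, dissipativity gives the sufficient condition $\sum_t\tau_a(t)<\infty$ for the Bernoulli property, and we know of no weaker one in the literature. Janvresse and de la Rue~\cite{JR} showed by an example that sufficiently spread--out recurrence can produce positive entropy.

In this paper we find the exact rate of decay which forces the Bernoulli property. Recall that $X=\{X(t),t\in\Z\}$ is max--i.d.\ if, for each $n$, it has the law of the pointwise maximum of $n$ i.i.d.\ processes. Let $X$ be stationary and put $l=\essinf X(0)$. The dependence function of~\cite{KS} is
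$$
\tau_a(t)=\log\frac{\P[X(0)\leq a,\,X(t)\leq a]}{\P[X(0)\leq a]^2}\geq 0,\qquad a>l,\ t\in\Z.
$$
We call $X$ \textit{Bernoulli} if its shift is isomorphic to the shift of an i.i.d.\ sequence, which may be constant or have infinite entropy. We call $X$ a \textit{$K$--process} if it has no nontrivial factor of zero entropy. Bernoulli implies $K$, which implies mixing of all orders. Write
$$
\psi(u)=\frac{u}{\log(e+1/u)}\quad(u>0),\qquad \psi(0)=0.
$$
Our main results are a test for the Bernoulli property and its converse.

\begin{theorem}\label{theo:bern}
Let $X$ be a stationary max--i.d.\ process such that
\begin{equation}\label{eq:test}
\sum_{t=1}^\infty\psi(\tau_a(t))<\infty\quad\text{for every }a>l.
\end{equation}
Then $X$ is Bernoulli.
\end{theorem}

\begin{theorem}\label{theo:sharp}
Let $\rho:\N\to(0,\infty)$ be non--increasing.
\begin{enumerate}
\item If $\sum_{t\geq2}\rho(t)/\log t<\infty$, then every stationary max--i.d.\ process with $\tau_a(t)=O(\rho(t))$ for each $a>l$ is Bernoulli.
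\item If $\sum_{t\geq2}\rho(t)/\log t=\infty$, then for every $d\geq2$ there are stationary max--stable processes $X$ and $\tilde X$ with standard Fr\'echet marginals such that
\begin{enumerate}
\item all $d$--dimensional distributions of $X$ and $\tilde X$ coincide;
\item their common dependence function satisfies $\tau_a(t)\leq\rho(t)/a$ for all $a>0$, $t\geq1$;
\item $X$ has zero entropy, whereas $\tilde X$ is Bernoulli.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus the same monotone rates force the Bernoulli property, the $K$--property and positive entropy of a non--constant process. For instance,
$$
\tau_a(t)=O\left(\frac1{t(\log\log t)^\gamma}\right)
$$
implies the Bernoulli property if $\gamma>1$, and is compatible with zero entropy if $\gamma=1$. Condition~\eqref{eq:test} is not necessary for an individual process. This cannot be remedied: by Part~2, none of the three properties is determined by $\tau_a$, or even by the distributions of any fixed dimension.

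The $K$--property can nevertheless be tested on one site and one level at a time, provided that we condition on the whole remote past. Let $\mathcal F^a_t$ be the $\sigma$--algebra generated by the events $\{X(s)\leq a\}$, $s\leq -t$.

\begin{theorem}\label{theo:K}
For a stationary max--i.d.\ process $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a $K$--process.
\item For every $a>l$, the binary process $\{1_{X(t)\leq a},t\in\Z\}$ is a $K$--process.
\item For every $a>l$, $\lim_{t\to\infty}\Var\P[X(0)\leq a\mid\mathcal F^a_t]=0$.
\end{enumerate}
\end{theorem}

This is related to the fact that the Pinsker factor of a Poisson suspension is Poissonian~\cite{JMRR,roy10}; we give a direct proof. In view of the Gaussian case and of the equivalences in~\cite{KS}, one might expect every max--i.d.\ $K$--process to be Bernoulli. Theorem~\ref{theo:KnotB} below shows that this fails even for max--stable processes.

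Section~\ref{sec:proof} contains the proofs of the three theorems above. Section~\ref{sec:examples} is devoted to examples and to a version of Theorem~\ref{theo:bern} for Poisson suspensions.

\section{Proof of Theorems~\ref{theo:bern}, \ref{theo:sharp} and~\ref{theo:K}}\label{sec:proof}
\subsection{Notation}\label{sec:notation}
Let $E$ be a finite set. For two laws on $E^n$, let $\bar d_n$ be the minimum, over all couplings, of the expected proportion of differing coordinates. By Kantorovich duality, $n\bar d_n$ is the largest difference between the two expectations of a function which is $1$--Lipschitz for the Hamming distance. For stationary processes, $\bar d$ is the limit of $\bar d_n$ applied to the coordinates $1,\ldots,n$. Shannon entropy is denoted by $H$. We use the following theorems of Ornstein, see~\cite{ornstein,shields}.
\begin{itemize}
\item[(B1)] A factor of a Bernoulli process is Bernoulli.
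\item[(B2)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\item[(B3)] A $\bar d$--limit of $E$--valued Bernoulli processes is Bernoulli.
\end{itemize}
Let $\Pi(X)$ be the Pinsker $\sigma$--algebra, that is, the largest zero entropy factor of $X$. The next facts are standard, see~\cite[Chapter~18]{glasner} and~\cite{GTW}. We need (K2) and (K3) only for mixing processes.
\begin{itemize}
\item[(K1)] If $Y$ is finite--valued, then $\Pi(Y)=\bigcap_t\sigma(Y(s),s\leq-t)$.
\item[(K2)] If $Y$ is a factor of $X$ and $A\in\sigma(Y)$, then $\P[A\mid\Pi(X)]=\P[A\mid\Pi(Y)]$.
\item[(K3)] If $X_1,\ldots,X_n$ are independent, then $\Pi(X_1,\ldots,X_n)$ is generated by $\Pi(X_1),\ldots,\Pi(X_n)$.
\end{itemize}

Let $X$ be stationary and max--i.d., and let $l<a_1<\ldots<a_m$. We call
$$
Y(t)=\#\{j:X(t)>a_j\}\in E=\{0,\ldots,m\}
$$
a \textit{discretization} of $X$. It is again max--i.d. Hence it has the law of $\bigvee_if_i$, where $\vee$ is the pointwise maximum and $\{f_i\}$ is a Poisson process on $E^\Z\setminus\{0\}$ whose intensity $\nu$, the exponent measure, is shift--invariant; see~\cite{vatan,KSt}. The void probabilities of the Poisson process give
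\begin{equation}\label{eq:nu}
\lambda:=\nu(f(0)\neq0)=-\log\P[X(0)\leq a_1]<\infty,\qquad
\nu(f(0)\neq0,f(t)\neq0)=\tau_{a_1}(t).
\end{equation}
Letting the levels exhaust a countable dense subset of $(l,\infty)$, we see from (B2) that $X$ is Bernoulli if all its discretizations are. We ignore the trivial case $\lambda=0$.

A \textit{typical function} is a random $f$ with law $\lambda^{-1}\nu(\,\cdot\cap\{f(0)\neq0\})$. Its support is $S=\{t:f(t)\neq0\}$. For $I\subset\Z$, the function $f_I$ equals $f$ on $I$ and $0$ elsewhere.

\subsection{Basic lemma}
\begin{lemma}\label{lem:basic}
Let $f,f'$ be independent typical functions with supports $S,S'$. Suppose that for all $M>1$ and $\eps>0$ there is a measurable $G\subset E^\Z$ such that
\begin{equation}\label{eq:inter}
\P[f\in G]\geq1-\eps,\qquad \E\left[M^{|S\cap S'|};\,f,f'\in G\right]<\infty.
\end{equation}
Then $Y$ is Bernoulli.
\end{lemma}

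\begin{remark}
Exponential intersection tails were introduced in~\cite{BPP}, and were used in~\cite{ACHZ} to show that a random path cannot be detected in noise. Step~1 below is a variant of that second moment argument. The idea of comparing, in the $\bar d$--distance, linked Poisson particles with unlinked ones appears in~\cite{JR}. Here the comparison is made by interpolating between exponent measures.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\textit{Step 1: Noise hides the remote part of a typical function.}
Fix $\eta\in(0,1)$ and consider the Markov kernel $p(x,z)=(1-\eta)1_{x=z}+\eta/|E|$ on $E$. Its entries are at least $1/M$, where $M=|E|/\eta$. For finite $J\subset\Z$ and $y\in E^\Z$, let $P^J_y=\bigotimes_{s\in J}p(y(s),\cdot)$. For $j\geq0$ define
$$
\delta(j)=\sup_{J,y}\ \sum_{c\in E\setminus\{0\}}\left\|\int_{\{f(0)=c\}}\left(P^J_{y\vee f}-P^J_{y\vee f_{[-j,-1]}}\right)\nu(df)\right\|_1,
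$$
where $J$ runs over finite sets of negative integers and $\|\cdot\|_1$ is the $\ell^1$--norm on $E^J$. Clearly $\delta(j)\leq2\lambda$. We claim that $\delta(j)\to0$.

Let $Z_f$ be the density of $P^J_{y\vee f}$ with respect to $P^J_y$. In $L^2(P^J_y)$ we have $\langle Z_f,Z_{f'}\rangle=\prod_{s\in J}k_s$, where
$$
k_s=\sum_{z\in E}\frac{p(y(s)\vee f(s),z)\,p(y(s)\vee f'(s),z)}{p(y(s),z)}\in[0,M],
$$
and $k_s=1$ unless $s\in S\cap S'$. Consequently,
$$
\left\langle Z_f-Z_{f_{[-j,-1]}},\,Z_{f'}-Z_{f'_{[-j,-1]}}\right\rangle=\prod_{s\in J}k_s-\prod_{s\in J,\,s\geq-j}k_s.
$$
This is at most $M^{|S\cap S'|}$, and vanishes if $S\cap S'\subset[-j,\infty)$. Take $G$ as in~\eqref{eq:inter}. Functions outside $G$ contribute at most $2\lambda\eps$ to $\delta(j)$. For the rest we bound the $L^1$--norm by the $L^2$--norm and obtain
$$
\delta(j)\leq2\lambda\eps+\lambda|E|\left(\E\left[M^{|S\cap S'|};\,f,f'\in G,\ S\cap S'\not\subset[-j,\infty)\right]\right)^{1/2}.
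$$
By~\eqref{eq:inter}, $S\cap S'$ is a.s.\ finite on $\{f,f'\in G\}$, and the expectation tends to $0$ by dominated convergence. As $\eps$ is arbitrary, the claim follows.

\textit{Step 2: Cutting into independent blocks.}
Let $\mathcal I$ be a partition of $\{1,\ldots,n\}$ into intervals, and let $b(t)$ be the left endpoint of the interval containing $t$. Let $Y^{\mathcal I}$ have independent restrictions to the intervals $I\in\mathcal I$, each distributed as the restriction of $Y$ to $I$. We show that
\begin{equation}\label{eq:cut}
\bar d_n(Y,Y^{\mathcal I})\leq2\eta+\frac1n\sum_{t=1}^n\delta(t-b(t)).
\end{equation}
Let $F:E^n\to\R$ be $1$--Lipschitz and put $F_\eta(y)=\int F\,dP^{[1,n]}_y$. Then $|F-F_\eta|\leq\eta n$.

Let $\nu_0$ be the image of $\nu$ under $f\mapsto f_{[1,n]}$, and let $\nu_1$ be the sum over $I\in\mathcal I$ of its images under $f\mapsto f_I$. After removing the zero function, these are finite measures on the finite set $E^n\setminus\{0\}$. Let $Y_\theta$ be the maximum of a Poisson process with intensity $(1-\theta)\nu_0+\theta\nu_1$. Then $Y_0$ has the law of $(Y(1),\ldots,Y(n))$, and $Y_1$ that of $Y^{\mathcal I}$. For a Poisson variable $N$ of mean $u$ and bounded $g$, we have $\frac d{du}\E g(N)=\E[g(N+1)-g(N)]$. Therefore
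$$
\frac d{d\theta}\E F_\eta(Y_\theta)=\E[D_1(Y_\theta)-D_0(Y_\theta)],\qquad
D_i(y)=\int\big(F_\eta(y\vee f)-F_\eta(y)\big)\nu_i(df).
$$
Inserting the coordinates of $f$ from left to right gives
$$
D_1(y)=\sum_{t=1}^n\sum_{c\neq0}\int_{\{f(t)=c\}}\left(F_\eta(y\vee f_{[b(t),t]})-F_\eta(y\vee f_{[b(t),t-1]})\right)\nu(df),
$$
and the same formula for $D_0(y)$ with $b(t)$ replaced by $1$. For $z\in E^{t-1}$ set
$$
\Delta_{t,c}(z)=\int\sum_{x\in E}\big(p(y(t)\vee c,x)-p(y(t),x)\big)F(z,x,w)\,P_y^{[t+1,n]}(dw).
$$
Since $x\mapsto F(z,x,w)$ has oscillation at most $1$, we have $|\Delta_{t,c}|\leq1$. If $f(t)=c$ and $1\leq b\leq t$, then
$$
F_\eta(y\vee f_{[b,t]})-F_\eta(y\vee f_{[b,t-1]})=\int\Delta_{t,c}\,dP^{[1,t-1]}_{y\vee f_{[b,t-1]}}.
$$
The function $\Delta_{t,c}$ depends neither on $b$ nor on $f$. By shift--invariance of $\nu$, it follows that $|D_1(y)-D_0(y)|\leq\sum_t\delta(t-b(t))$ for all $y$. Integration over $\theta\in[0,1]$ and duality yield~\eqref{eq:cut}.

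\textit{Step 3: Stationary approximation.}
Declare each integer a left endpoint independently with probability $\gamma\in(0,1)$, and fill the resulting intervals with independent blocks of $Y$. This gives a factor $Y^\gamma$ of an i.i.d.\ sequence, since each block can be generated from a uniform variable attached to its left endpoint. By (B1), $Y^\gamma$ is Bernoulli. In the partition induced on $\{1,\ldots,n\}$, the variable $t-b(t)$ has the law of $\min(\Gamma,t-1)$, where $\P[\Gamma=j]=\gamma(1-\gamma)^j$, $j\geq0$. Averaging~\eqref{eq:cut} and letting $n\to\infty$, we get
$$
\bar d(Y,Y^\gamma)\leq2\eta+\E\delta(\Gamma).
$$
By Step~1, this is less than $3\eta$ for small $\gamma$. Now (B3) applies.
\end{proof}

\begin{remark}\label{rem:monoid}
The only properties of $\vee$ used in the proof are that it is a commutative and associative operation on a finite set with neutral element $0$.
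\end{remark}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{theo:bern}]
It suffices to verify~\eqref{eq:inter} for an arbitrary discretization. By~\eqref{eq:nu}, $u_s:=\P[s\in S]=\tau_{a_1}(s)/\lambda$. Sites with $u_s=0$ can be discarded. For the others put $w_s=1/\log(e/u_s)$. Since $\tau_{a_1}$ is even, \eqref{eq:test} gives $\sum_{s\in\Z}u_sw_s<\infty$. In particular, $\sum_su_s^{3/2}<\infty$.

Given $M$ and $\eps$, let $\kappa=1/(2\log M)$, choose $L$ with $\sum_{|s|>L}u_sw_s\leq\eps\kappa$, and set
$$
G=\Big\{f:\sum_{s\in S,\,|s|>L}w_s\leq\kappa\Big\}.
$$
By Markov's inequality, $\P[f\in G]\geq1-\eps$. The set $R=(S\cap S')\setminus[-L,L]$ is a.s.\ finite because $\sum_su_s^2<\infty$. Suppose that $f\in G$ and $R\neq\emptyset$, and let $s$ minimize $u_s$ over $R$. Then $|R|w_s\leq\kappa$, which means that $M^{|R|}\leq(e/u_s)^{1/2}$. Hence
$$
\E\left[M^{|S\cap S'|};\,f,f'\in G\right]\leq M^{2L+1}\Big(1+\sum_su_s^2\,(e/u_s)^{1/2}\Big)<\infty,
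$$
and Lemma~\ref{lem:basic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
If $\sum\rho(t)/\log t$ converges, monotonicity gives $\rho(t)=O(t^{-1}\log t)$. Thus, for large $t$, we have $\tau_a(t)\leq t^{-1/2}$ and $\psi(\tau_a(t))\leq2\tau_a(t)/\log t$. Part~1 now follows from Theorem~\ref{theo:bern}.

For Part~2 we construct random sets by repeated copying, as in cutting and stacking. At scale $2^i$, the sets generating $X$ will have many more than $i$ points, but will be described by $O(i)$ bits. We may assume that $\rho(t)\to0$, since otherwise $\rho$ can be replaced by $t^{-1}\inf\rho$.

\textit{Step 1: Random scales.}
Put $\alpha_i=\rho(2^i)-\rho(2^{i+1})$. For an absolute constant $C$,
$$
\sum_{t\geq2}\frac{\rho(t)}{\log t}\leq\sum_{j\geq1}\frac{2^j}{j\log2}\sum_{i\geq j}\alpha_i\leq C\sum_{i\geq1}\frac{2^i\alpha_i}i.
$$
The last series diverges. It still diverges after its terms are divided by a sequence tending to infinity slowly enough. So we can choose powers of two $b_i$, $i\geq32$, with
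$$
i\leq b_i\leq i^2,\qquad b_i/i\to\infty,\qquad\sum_i2^i\alpha_i/b_i=\infty.
$$
Mark each $i\geq32$ independently with probability $\pi_i=\min(1,2^i\alpha_i/(4b_i))$. Almost surely there are infinitely many marks. Let $i_1$ be the first mark, and let $i_k$ be the first mark not smaller than $i_{k-1}^3$. Put $i_0=0$ and $b_0=1$. Then $q_k=b_{i_k}/b_{i_{k-1}}$ is a power of two in $[2,i_k^2]$. By Bertrand's postulate there is a prime $p_k$ with
\begin{equation}\label{eq:prime}
\frac{2^{i_k}}{4q_k}<p_k\leq\frac{2^{i_k}}{2q_k};
\end{equation}
we take the smallest one. Since $i_k\geq32$, we have $p_k/2\geq2^{i_k/2}\geq\max(q_k,2^{i_{k-1}})$.

\textit{Step 2: The two processes.}
Given the scales, and independently for different $k$, choose $\xi_{k,j}\in\{0,\ldots,p_k-1\}$, $0\leq j<q_k$, by one of two rules.
\begin{itemize}
\item For $X$: $\xi_{k,j}=P_k(j)\bmod p_k$, where $P_k$ is a uniformly chosen polynomial of degree less than $d$ over $\Z/p_k\Z$.
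\item For $\tilde X$: the $\xi_{k,j}$ are independent and uniform.
\end{itemize}
Under either rule, any $d$ or fewer of the $\xi_{k,j}$ are independent and uniform. For the first rule, which is due to Joffe~\cite{joffe}, this follows from Lagrange interpolation. Define
$$
c_{k,j}=2p_kj+\xi_{k,j},\qquad B_0=\{0\},\qquad B_k=\bigcup_{j=0}^{q_k-1}(B_{k-1}+c_{k,j}).
$$
By induction, $B_k\subset[0,2^{i_k})$, $|B_k|=b_{i_k}$, and
\begin{equation}\label{eq:sep}
\text{distinct copies of $B_{k-1}$ in $B_k$ are more than $p_k/2\geq2^{i_k/2}$ apart.}
\end{equation}
Consider the shift--invariant measure on subsets of $\Z$ given by
$$
\nu_k=\E\Big[\frac1{|B_k|}\sum_{x\in\Z}\delta_{B_k+x}\Big],
$$
where $\delta_B$ is the unit mass at $B$. It satisfies $\nu_k(0\in S)=1$. Let $X_k$ be the maximum of the functions $z1_S$ over a Poisson process of pairs $(z,S)$ with intensity $z^{-2}dz\otimes\nu_k$, $z>0$. For finite $W\subset\Z$ and $y_t>0$,
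\begin{equation}\label{eq:fdd}
\P[X_k(t)\leq y_t,\,t\in W]=\exp\Big(-\int\max_{t\in W}\frac{1_S(t)}{y_t}\,\nu_k(dS)\Big).
\end{equation}
If $W$ has diameter at most $2^{k/2}$, then by~\eqref{eq:sep} it meets at most one copy of $B_{k-1}$ in any translate of $B_k$. In this case $\nu_k(S\cap W=A)=\nu_{k-1}(S\cap W=A)$ for all non--empty $A\subset W$. So~\eqref{eq:fdd} is eventually constant in $k$. The limit is a stationary max--stable process with standard Fr\'echet marginals, which we call $X$ or $\tilde X$ according to the rule used. It satisfies~\eqref{eq:fdd} with $\nu_k$ replaced by the exponent measure $\nu$ of its discretization at level $1$, and $\nu(S\cap W=A)=\nu_k(S\cap W=A)$ for large $k$.

\textit{Step 3: Proof of (a) and (b).}
Each point of $B_k$ has a unique representation $c_{1,j_1}+\ldots+c_{k,j_k}$. Let $1\leq|A|\leq d$. Given the scales, the probability of $A\subset B_k+x$ is a sum, over the possible indices of the points of $A$, of probabilities involving at most $d$ of the variables $\xi_{m,j}$ for each $m$. Hence $\nu(A\subset S)$ is the same under both rules. Inclusion--exclusion and~\eqref{eq:fdd} give (a).

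By~\eqref{eq:fdd}, $\tau_a(t)=a^{-1}\lim_kr_k(t)$, where
$$
r_k(t)=\nu_k(\{0,t\}\subset S)=\E\left[|B_k|^{-1}\#\{(u,v)\in B_k^2:u-v=t\}\right].
$$
Let $t\geq1$, so that $r_0(t)=0$. Pairs within one copy of $B_{k-1}$ contribute $r_{k-1}(t)$. Other pairs can contribute only if $t<2^{i_k}$. Condition on the scales and on $B_{k-1}$, and fix $u,v\in B_{k-1}$ and $j'$. The variables $c_{k,j}$ are pairwise independent and uniform on disjoint sets of size $p_k$, so
$$
\sum_{j\neq j'}\P[u+c_{k,j}-v-c_{k,j'}=t]\leq1/p_k.
$$
By~\eqref{eq:prime}, the conditional contribution of these pairs is at most $|B_{k-1}|/p_k\leq4b_{i_k}2^{-i_k}$. Summing over $k$, and noting that only marked scales are used, we obtain
$$
\lim_kr_k(t)\leq\sum_{i\geq32,\,2^i>t}4\pi_ib_i2^{-i}\leq\sum_{i:\,2^i>t}\alpha_i\leq\rho(t).
$$

\textit{Step 4: $X$ has zero entropy.}
The processes $Y(t)=1_{X(t)>a}$ with rational $a>0$ generate $X$, so it is enough to show that each has entropy rate $h(Y)=0$. If $I$ is an indicator with mean $x\leq u$, then
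\begin{equation}\label{eq:ent}
H(I)\leq x\log(e/x)\leq u\log(1/y)+y\qquad\text{for every }y\in(0,1].
\end{equation}
Fix $k\geq32$ and call $\theta=(i_1,\ldots,i_k,P_1,\ldots,P_k)$ the \textit{type}. It determines $B_k$. Write $i(\theta)=i_k$, and let $\P[\theta]$ be the probability of $\theta$. As $i_1+\ldots+i_k\leq2i_k$, there are at most $2^i2^{2di}$ types with $i(\theta)=i$. Therefore the numbers $y_\theta=2^{-(2d+2)i(\theta)}$ have sum at most $2^{1-k}$.

Fix $n$ and take $m\geq k$ large. On $[1,n]$, the process $Y$ has the law of the indicator of the union of a Poisson process with intensity $\nu_m/a$. Each set in that process splits into $|B_m|/|B_k|$ translates of its $B_k$, which we call pieces. The mean number of pieces $B_k+x$ with given type $\theta$ and given $x$ is $\P[\theta]/(ab_{i(\theta)})$. Let $I_{\theta,x}$ indicate that there is such a piece.

Let $\Theta$ be a finite set of types of probability at least $1-\eps$. The vector $(Y(1),\ldots,Y(n))$ is determined by the $I_{\theta,x}$ with $\theta\in\Theta$ and $-2^{i(\theta)}<x\leq n$, together with the $n$ indicators that a site is covered by a piece whose type is outside $\Theta$. The latter have mean at most $\eps/a$. Apply~\eqref{eq:ent} with $y=y_\theta$ to the former and with $y=\eps$ to the latter, and add up. Dividing by $n$ and letting $n\to\infty$ and then $\eps\to0$, we find
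$$
h(Y)\leq\sum_\theta\left(\frac{\P[\theta]\log(1/y_\theta)}{ab_{i(\theta)}}+y_\theta\right)\leq\frac{2d+2}a\,\sup_{i\geq k}\frac i{b_i}+2^{1-k}.
$$
The right--hand side tends to $0$ as $k\to\infty$.

\textit{Step 5: $\tilde X$ is Bernoulli.}
For every discretization of $\tilde X$, the support of a typical function has law $\nu(\,\cdot\cap\{0\in S\})$. The corresponding law for $\nu_k$ is that of $B_k$ seen from a uniformly chosen point. Thus, with $J_k$ uniform on $\{0,\ldots,q_k-1\}$ and conditionally independent of everything else given the scales, we can take
$$
S=\bigcup_kS_k,\qquad S_0=\{0\},\qquad S_k=\bigcup_{j=0}^{q_k-1}(S_{k-1}+c_{k,j}-c_{k,J_k}).
$$
Let $S'$ be an independent copy of $S$. For $i\geq32$, every interval of length $2^i$ contains at most $4i^2$ points of $S'$. Indeed, let $k\geq0$ be the last index with $i'_k<2i$. By~\eqref{eq:sep}, the interval meets at most one of the translates of $B'_k$ forming $S'$, and $|B_k'|\leq4i^2$.

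Now condition on $S'$, the scales, $S_{k-1}$, $J_k$ and $\xi_{k,J_k}$. Write $i=i_k$ and $b=|S_{k-1}|$, so that $b\leq i^{2/3}$ and $bq_k\leq i^2$. The $q_k-1$ new copies of $S_{k-1}$ are independent, and each is placed uniformly among $p_k$ consecutive positions. Each meets $S'$ with probability at most $4i^2b/p_k$, and in at most $b$ points. Hence the conditional expectation of $M^{|(S_k\setminus S_{k-1})\cap S'|}$ is at most
$$
\left(1+4i^2bM^b/p_k\right)^{q_k}\leq\exp\left(4i^4M^{i^{2/3}}2^{-i/2}\right).
$$
Induction on $k$ and monotone convergence give, for every $M>1$,
$$
\E M^{|S\cap S'|}\leq M\exp\Big(\sum_{i\geq32}4i^4M^{i^{2/3}}2^{-i/2}\Big)<\infty.
$$
So Lemma~\ref{lem:basic} applies with $G=E^\Z$, and $\tilde X$ is Bernoulli.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:K}]
The implication 1$\Rightarrow$2 is clear, and 2$\Rightarrow$3 follows from (K1) and reverse martingale convergence.

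Assume Condition~3. By the Cauchy--Schwarz inequality, the covariance of $1_{X(0)\leq a}$ and $1_{X(-t)\leq a}$ tends to $0$, and hence so does $\tau_a(t)$. Write $X=X_1\vee\ldots\vee X_n$ with i.i.d.\ $X_j$. The distribution functions of $X_j$ are the $n$--th roots of those of $X$. So $X_j$ is stationary and max--i.d., with dependence function $\tau_a/n$. By~\cite[Theorem~1.1]{KS}, all these processes are mixing.

Let $A=\{X(t_i)\leq y_i,\,i=1,\ldots,k\}$ with $y_i>l$, and let $A_j$ be the same event for $X_j$. Since $A=\bigcap_jA_j$, (K2) and (K3) yield
$$
\P[A\mid\Pi(X)]=\prod_{j=1}^nZ_j,\qquad Z_j=\P[A_j\mid\Pi(X_j)].
$$
The $Z_j$ are i.i.d.\ with values in $[0,1]$, whence
\begin{equation}\label{eq:var}
\Var\P[A\mid\Pi(X)]=(\E Z_1^2)^n-(\E Z_1)^{2n}\leq n\Var Z_1.
\end{equation}
If $k=1$, the left--hand side is zero by Condition~3, stationarity, (K1) and (K2). The equality in~\eqref{eq:var} then shows that $Z_1$ is the constant $\P[A]^{1/n}$. For general $k$, the union bound therefore gives
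$$
0\leq1-Z_1\leq\sum_{i=1}^k\left(1-\P[X(0)\leq y_i]^{1/n}\right)\leq\frac Cn,
$$
with $C$ independent of $n$. So the variance in~\eqref{eq:var} is at most $C^2/n$ for every $n$, and must vanish. The events $A$ form a $\pi$--system generating $\sigma(X)$ up to null sets. Hence $\Pi(X)$ is independent of $X$, and thus trivial.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The Bernoulli property of max--stable processes}
A stationary max--stable process with standard Fr\'echet marginals has $\tau_a(t)=r(t)/a$, where $2-r(t)$ is the extremal coefficient of $(X(0),X(t))$; see~\cite[Lemma~3.1]{KS}. By Theorem~\ref{theo:bern}, it is Bernoulli as soon as $\sum_t\psi(r(t))<\infty$.

For the Brown--Resnick process on $\Z$ with variogram $\sigma^2$, one has $r(t)=2\bar\Phi(\sigma(t)/2)$, where $\bar\Phi$ is the standard normal tail~\cite{KSH}. By the usual estimate of $\bar\Phi$, this process is Bernoulli if
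$$
\sum_{t=1}^\infty(1+\sigma(t))^{-3}e^{-\sigma^2(t)/8}<\infty.
$$
This covers the case $\sigma^2(t)=8\log t+O(1)$, in which $r$ is not summable.

\subsection{A max--stable $K$--process which is not Bernoulli}
\begin{theorem}\label{theo:KnotB}
There is a stationary max--stable process which has the $K$--property but is not Bernoulli.
\end{theorem}

We need a known property of Bernoulli processes, a form of Thouvenot's extremality~\cite{thouvenot}, whose short proof we include. The induction over scales which follows it is in the spirit of Kalikow's analysis of the $T,T^{-1}$ process~\cite{kalikow82}. We write $\mathcal L$ for the (conditional) law of the coordinates $1,\ldots,n$.

\begin{lemma}\label{lem:extremal}
Let $Y$ be a finite--valued Bernoulli process, and let $W_n$ be discrete random variables with $H(W_n)/n\to0$ along a sequence $n\to\infty$. Then $\E\,\bar d_n(\mathcal L(Y\mid W_n),\mathcal L(Y))\to0$ along this sequence.
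\end{lemma}
\begin{proof}
Write $Y$ as a factor of an i.i.d.\ sequence. Given $\eps>0$, there is a factor $\hat Y$ of the same sequence, with a finite coding window, such that $\P[\hat Y(0)\neq Y(0)]\leq\eps$. By the bounded differences inequality, there is $C$ such that $\E\exp(s(F(\hat Y)-\E F(\hat Y)))\leq\exp(Cns^2)$ for all $n$, all $s>0$ and all $1$--Lipschitz $F$ on $E^n$. If $\P[W_n=w]=p>0$, Jensen's inequality gives
$$
\E[F(\hat Y)\mid W_n=w]-\E F(\hat Y)\leq\inf_{s>0}\left(Cns+s^{-1}\log(1/p)\right)=2\sqrt{Cn\log(1/p)}.
$$
By duality and averaging over $w$, the expectation in the lemma is at most $2\eps+2\sqrt{CH(W_n)/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:KnotB}]
\textit{Step 1: Construction.}
Let $Q=1000$, and let $\zeta$ be a mixing stationary process of zero entropy with $\zeta(0)$ uniform on $\{1,\ldots,Q\}$. For example, cut the zero entropy process of Theorem~\ref{theo:sharp}, with $\rho(t)=1/t$, at its quantiles. Put $\eta_k=2^{-k}/(20(k+3)^2)$ for $k\geq1$.

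We choose inductively $L_0=1$ and proper multiples $L_k$ of $L_{k-1}$. The intervals $(jL_k,(j+1)L_k]\cap\Z$ are called $k$--blocks. Given two integer sequences $c,c'$, call the $0$--block $\{t\}$ \textit{bad} if $c(t)=c'(t)$. Call a $k$--block bad if the proportion of bad $(k-1)$--blocks in it exceeds $\eta_k$. Let $\zeta'$ be an independent copy of $\zeta$. Let $\beta_k$ be the maximum, over $v,v'\in\{1,\ldots,2Q\}$, of the probability that a given $k$--block is bad for $v+\zeta$ and $v'+\zeta'$.

We have $\beta_0\leq1/Q<\eta_1$. If $\beta_{k-1}<\eta_k$, the ergodic theorem for the $L_{k-1}$--th power of the shift of $(\zeta,\zeta')$ shows that $\beta_k\to0$ as $L_k\to\infty$. So we can choose $L_k$ such that
\begin{equation}\label{eq:Lk}
\beta_k<\eta_{k+1},\qquad H(\zeta(1),\ldots,\zeta(L_k))\leq L_k/k^2.
\end{equation}

Let $\Gamma$ take the value $L_k$ with probability $1/L_k$ for $k\geq1$, and the value $1$ with the remaining probability. Then $\E\Gamma=\infty$. Let $\nu$ be the shift--invariant $\sigma$--finite law of a two--sided renewal set $S\subset\Z$ with gaps distributed as $\Gamma$, normalized by $\nu(0\in S)=1$. Decomposing according to the last point of $S$ in a $k$--block $I$, we get
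\begin{equation}\label{eq:wander}
\nu(S\cap I\neq\emptyset)=\E\min(\Gamma,L_k)\leq1+k+\sum_{j>k}L_k/L_j\leq k+2.
\end{equation}
Let $N$ be a Poisson process of \textit{particles} $(z,S,\zeta)$ whose intensity $\mu$ is the product of $z^{-2}dz$, $\nu$ and the law of $\zeta$. Define
\begin{equation}\label{eq:KnotB}
X(t)=\max_{(z,S,\zeta)\in N}z\,2^{\zeta(t)/Q}\,1_S(t).
\end{equation}
This process is stationary and max--stable, with $\P[X(0)\leq a]=e^{-\kappa/a}$, where $\kappa=\E2^{\zeta(0)/Q}\in[1,2]$.

\textit{Step 2: $X$ is a $K$--process.}
Let $\mathcal G_n$ be generated by $S\cap(-\infty,-n]$. The measure $\nu$ is $\sigma$--finite on $\mathcal G_n$, so we can put $h_n=\nu(0\in S\mid\mathcal G_n)$. By the renewal theorem, $u_s=\nu(\{0,s\}\subset S)\to0$. For $n>R\geq1$ let $D_n=\{0\in S,\ S\cap(-n,-R]=\emptyset\}$. The renewal property at the first point of $S$ after $-n$ gives $h_n\leq\sup_{s\geq R}u_s+\nu(D_n\mid\mathcal G_n)$. Since $h_n\leq1$ and $\int h_n\,d\nu=1$,
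$$
\int h_n^2\,d\nu\leq\sup_{s\geq R}u_s+\nu(D_n).
$$
As $S$ is unbounded below, $\nu(D_n)\to0$ for fixed $R$. Hence $\int h_n^2\,d\nu\to0$.

Let $N_n$ be obtained from $N$ by replacing each $S$ with $S\cap(-\infty,-n]$. Given $N_n$, the deleted parts are independent marks. Thus $\P[X(0)\leq a\mid N_n]$ is the product of $1-h_n(S)$ over the particles with $z2^{\zeta(0)/Q}>a$. By the formula for the generating functional of a Poisson process, its second moment is
$$
\exp\Big(-\frac\kappa a\int(2h_n-h_n^2)\,d\nu\Big)\longrightarrow e^{-2\kappa/a}.
$$
So its variance tends to $0$. Since $\mathcal F^a_n\subset\sigma(N_n)$, Theorem~\ref{theo:K} applies.

\textit{Step 3: $X$ is not Bernoulli.}
Suppose that it is. Put $Y(t)=\lceil Q\log_2X(t)\rceil$ if $2<X(t)\leq4$, and $Y(t)=0$ otherwise. Then $Y$ is Bernoulli by (B1), and
$$
\P[Y(0)\neq0]=e^{-\kappa/4}-e^{-\kappa/2}>1/6.
$$
From now on, only particles with $1<z<4$ are considered. The \textit{code} of such a particle is the sequence $\lceil Q\log_2z\rceil+\zeta$, and the particle \textit{visits} $I$ if $S\cap I\neq\emptyset$. If $Y(t)\neq0$, then $Y(t)$ is the value at $t$ of the code of a particle visiting $\{t\}$. By~\eqref{eq:wander}, the number $M_I$ of particles visiting a $k$--block $I$ is Poisson with mean at most $k+2$. In particular, $\E M_I^2\leq(k+3)^2$.

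Let $n=L_m$. Let $W$ list, in random order, the restrictions to $[1,n]$ of the codes of the particles visiting $[1,n]$. Given their number, these codes are i.i.d. By~\eqref{eq:Lk} and $n\geq2^m$,
$$
H(W)\leq H(M_{[1,n]})+(m+2)\left(\log(2Q)+n/m^2\right)=o(n),\qquad m\to\infty.
$$
Take an independent copy $W'$ of $W$ and couple $\mathcal L(Y\mid W)$ and $\mathcal L(Y'\mid W')$ optimally. Then complete each side to a full particle configuration using its conditional law. This gives two copies $(N,W,Y)$ and $(N',W',Y')$ of our system, with $W$ and $W'$ independent. By Lemma~\ref{lem:extremal} and the triangle inequality,
\begin{equation}\label{eq:close}
\frac1n\sum_{t=1}^n\P[Y(t)\neq Y'(t)]\to0,\qquad m\to\infty.
\end{equation}

Call a block \textit{linked} if it is visited by a particle of $N$ and a particle of $N'$ for whose codes it is bad. Let $\ell_k$ be the expected proportion of linked $k$--blocks in $[1,n]$. Suppose that a $k$--block $I$ is not linked. Then for each of the $M_IM'_I$ pairs of particles visiting $I$, the proportion of bad $(k-1)$--blocks in $I$ is at most $\eta_k$. So the proportion of linked $(k-1)$--blocks in $I$ is at most $\eta_kM_IM'_I$. By the Cauchy--Schwarz inequality,
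$$
\ell_{k-1}\leq\ell_k+\eta_k(k+3)^2,\qquad1\leq k\leq m.
$$
At the top level, the independence of $W$ and $W'$ gives $\ell_m\leq(m+2)^2\beta_m\leq(m+4)^2\eta_{m+1}$. Altogether,
$$
\ell_0\leq\sum_{k\geq1}\eta_k(k+3)^2=1/20.
$$
But $\{t\}$ is linked whenever $Y(t)=Y'(t)\neq0$. The left--hand side of~\eqref{eq:close} is therefore at least $1/6-1/20$, a contradiction.
\end{proof}

\begin{remark}
The choice of the gap distribution matters. The sequence $u_t=1/((t+1)\log(t+e))$ is log--convex and not summable, so by Kaluza's theorem it belongs to a recurrent renewal set. With this set, the process~\eqref{eq:KnotB} has $\tau_a(t)\leq2u_t/a$. By Theorem~\ref{theo:sharp} it is Bernoulli for every stationary $\zeta$, although its exponent measure is conservative. We do not know whether $K$--processes which are not Bernoulli exist below every rate in Part~2 of Theorem~\ref{theo:sharp}.
\end{remark}

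\subsection{The Bernoulli property of Poisson suspensions}
Let $T$ be an invertible measure--preserving map of a standard $\sigma$--finite space $(\Omega,\mu)$. Its Poisson suspension moves each point of a Poisson process $N$ of intensity $\mu$ by $T$.

\begin{proposition}
Suppose that $\Omega$ is the increasing union of sets $A_1,A_2,\ldots$ of finite measure such that $\sum_{t\geq1}\psi(\mu(A_j\cap T^{-t}A_j))<\infty$ for every $j$. Then the Poisson suspension of $T$ is Bernoulli.
\end{proposition}
\begin{proof}
Let $C_1,\ldots,C_m$ be a measurable partition of $A_j$. Equip $E=\{0,\ldots,j\}^m$ with the coordinatewise operation $x\vee y=\min(x+y,j)$, and put $f_\omega(t)=(1_{C_i}(T^t\omega))_{i\leq m}$. Then
$$
Y_j(t):=\big(\min(N(T^{-t}C_i),j)\big)_{i\leq m}=\bigvee_{\omega\in N}f_\omega(t).
$$
The support of a typical function contains $s$ with probability $\mu(A_j\cap T^{-s}A_j)/\mu(A_j)$. By Remark~\ref{rem:monoid}, the proof of Theorem~\ref{theo:bern} shows that $Y_j$ is Bernoulli. Choose the partitions so that each cell at stage $j$ is a union of cells at stage $j+1$, and so that all cells together generate the $\sigma$--algebra of $\Omega$. Then the factors $Y_j$ increase and generate $N$, and (B2) applies.
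\end{proof}

\end{document}
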